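\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\mo}{\sf mo}
\DeclareMathOperator{\pf}{\sf pf}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\newtheorem{definition}[theorem]{\sffamily Definition}

\title{Conley Index Persistence from a Common Exit Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Mrozek, and Slechta showed that the Conley indices of a changing combinatorial multivector field can be arranged in a zigzag persistence module. Their result rests on three separately verified constructions of index pairs: intersection, push forward, and union across two isolating neighborhoods. We derive all three from one short proposition about sets with a common exit set. The proof uses only the definitions. It also shows that the second and third constructions are the cases $k=1$ and $k=2$ of one statement about $k$ pairs.
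\end{abstract}

\section{Introduction}
\label{sec:intro}

Conley's theory \cite{Co78} studies an invariant set by enclosing it in a region and recording where trajectories leave that region. The region and its exit set form an index pair, whose relative homology is the Conley index. Forman's combinatorial vector fields \cite{Fo98}, and the multivector fields that generalize them \cite{LKMW,Mr17}, carry this idea to finite complexes, where the index can be computed.

Dey, Mrozek, and Slechta \cite{DMS20} used zigzag persistence \cite{zigzag} to follow the index through a sequence of multivector fields. Their main result is that suitably isolated invariant sets in consecutive fields are linked by a zigzag filtration in which every term is an index pair. It is stated in three parts, which we number as in the arXiv version. First, two index pairs in a common isolating neighborhood intersect in an index pair, even when they belong to different fields (Theorems 9 and 10). Second, such pairs can be built by pushing forward the closure and the mouth of an invariant set (Theorems 15 and 21). Third, pairs in two different neighborhoods can be merged, so that the neighborhood may move with the invariant set (Theorem 20).

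We prove the three parts together. The tool is Proposition~\ref{prop:exit}: if several sets can be left only through one forward invariant set $D$, then together with $D$ they form an index pair, and its invariant set is the union of their invariant parts outside $D$. Each construction amounts to a choice of $D$. The index pair conditions are therefore checked once, and the same observation about paths both identifies the invariant set and isolates it. We need neither Propositions 12--14 of \cite{DMS20} nor the result, imported there from \cite{LKMW}, that the closure and the mouth form an index pair. The saving is greatest for Theorem 20, which has the longest proof in \cite{DMS20}. It is smallest for Theorem 10, whose short set-theoretic check we retain.

Several ingredients are not new. Exit sets go back to Conley. Splicing essential solutions is the device of \cite[Theorem 9]{DMS20}. The proof of \cite[Theorem 20]{DMS20} already notes that the pushed exit set avoids the invariant set, that it absorbs every new simplex, and that solutions cannot cross between the two pairs. In later work, \cite{DMS21} reuses the intersection and push forward theorems, and \cite[Lemma 5.8]{BMW} intersects index pairs of a single multivalued map. The closest approach we know is through isolating blocks, that is, convex unions of multivectors. The invariant part of a block is isolated (see \cite{DLMS}), and blocks underlie the barcodes of \cite{DHL,DLS}. That fact alone does not give isolation in a prescribed neighborhood or identify the invariant part of a union. Proposition~\ref{prop:exit} does both.

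\section{Preliminaries}
\label{sec:prelim}

Homology is simplicial, with coefficients in a fixed field, and $H$ denotes homology in all degrees.

\subsection{Multivector Fields and Their Dynamics}

Let $K$ be a finite simplicial complex. The \emph{closure} $\cl(A)$ of $A\subseteq K$ consists of all faces of simplices in $A$, and the \emph{mouth} is $\mo(A):=\cl(A)\setminus A$. The set $A$ is \emph{closed} if $\cl(A)=A$. A \emph{multivector field} $\cV$ is a partition of $K$ into sets, called \emph{multivectors}, that are convex in the face order. A multivector $V$ is \emph{regular} if $H(\cl(V),\mo(V))=0$ and \emph{critical} otherwise. Write $[\sigma]$ for the multivector containing $\sigma$, and put
\[
F(\sigma)=F_\cV(\sigma):=\cl(\sigma)\cup[\sigma],\qquad F(A):=\bigcup_{\sigma\in A}F(\sigma).
\]
A sequence of simplices with $\sigma_{i+1}\in F(\sigma_i)$ is a \emph{path} if it is finite and nonempty, and a \emph{solution} if it is indexed by $\mathbb Z$. The \emph{tails} of a solution are the sequences $(\sigma_i)_{i\le m}$ and $(\sigma_i)_{i\ge m}$ for $m\in\mathbb Z$.

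\begin{definition}[Essential Solution, Invariant Set]
A solution is \emph{essential} if none of its tails lies in a single regular multivector. The set $\inv(A)$ consists of all simplices visited by essential solutions contained in $A$. We call $A$ \emph{invariant} if $\inv(A)=A$.
\end{definition}

This rephrases the definition in \cite{DMS20}. Every essential solution in $A$ lies in $\inv(A)$. Hence $\inv(A)$ is invariant, and
\begin{equation}
\inv(A)\subseteq B\subseteq A\quad\Longrightarrow\quad \inv(B)=\inv(A).
\label{eq:between}
\end{equation}

\begin{definition}[Isolation]
A closed set $N$ \emph{isolates} an invariant set $S$ if $F(S)\subseteq N$ and every path in $N$ with both ends in $S$ lies in $S$. Then $S$ is an \emph{isolated invariant set} and $N$ is an \emph{isolating neighborhood}.
\end{definition}

The clause $F(S)\subseteq N$ appears in \cite{DLMS,LKMW} but is missing from \cite[Definition 3]{DMS20}. It is needed. If $K$ is an edge with its vertices $a,b$ and $\cV=\{K\}$, then $S=N=\{a\}$ meets the other requirements, yet has no index pair in $N$ because $F(a)=K$. Including the clause costs no generality, since it follows from the other conditions on an index pair in $N$ (Definition~\ref{def:inN}). It is thus automatic under the hypotheses of Theorems~\ref{thm:intersect} and~\ref{thm:union}, and necessary for the conclusion of Theorem~\ref{thm:exist}.

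\begin{definition}[Forward Invariance, Push Forward]
Let $N$ be closed. A set $A\subseteq N$ is \emph{forward invariant in $N$} if $F(A)\cap N\subseteq A$. The \emph{push forward} $\pf_N(A)$ of any $A\subseteq N$ is the set of last simplices of paths in $N$ that start in $A$.
\end{definition}

Equivalently, $\pf_N(A)$ is the smallest forward invariant set in $N$ containing $A$. Unions and intersections of forward invariant sets are forward invariant. A forward invariant set $A$ is closed, because $\cl(A)\subseteq F(A)\cap N$.

\subsection{Index Pairs}

\begin{definition}[Index Pair, Strong Index Pair]
Closed sets $E\subseteq P$ form an \emph{index pair} $(P,E)$ for an isolated invariant set $S$ if
\[
F(E)\cap P\subseteq E,\qquad F(P\setminus E)\subseteq P,\qquad \inv(P\setminus E)=S.
\]
The pair is \emph{strong} if $E\subseteq\pf_P(S)$.
\end{definition}

\begin{definition}[Index Pair in $N$]
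\label{def:inN}
Let $N$ isolate $S$. Closed sets $E\subseteq P\subseteq N$ form an \emph{index pair for $S$ in $N$} if both are forward invariant in $N$, $F(P\setminus E)\subseteq N$, and $\inv(P\setminus E)=S$.
\end{definition}

An index pair in $N$ is an index pair, since $F(E)\cap P\subseteq F(E)\cap N\subseteq E$ and $F(P\setminus E)\subseteq F(P)\cap N\subseteq P$. It is strong exactly when $E\subseteq\pf_N(S)$, since paths in $N$ that start in $S$ remain in $P$.

The \emph{Conley index} of $S$ is $H(P,E)$. It does not depend on the index pair \cite{LKMW}. Our constructions do not use this fact, but Appendix~\ref{app} includes a short proof.

\section{Persistence in a Fixed Neighborhood}
\label{sec:fixed}

The condition $F(X\setminus D)\subseteq X$ says that $X$ can be left only from a simplex of $D$. We consider several sets with this property and one common $D$.

\begin{proposition}[Common Exit Set]
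\label{prop:exit}
Let $N$ be closed, let $D$ be forward invariant in $N$, and let $X_1,\dots,X_k\subseteq N$ satisfy $F(X_j\setminus D)\subseteq X_j$. Put
\[
Q:=D\cup\bigcup_j X_j,\qquad T:=\bigcup_j\inv(X_j\setminus D).
\]
Then $N$ isolates $T$, and $(Q,D)$ is an index pair for $T$ in $N$.
\end{proposition}

\begin{proof}
By hypothesis, $F(Q\setminus D)\subseteq Q\subseteq N$. So $Q$, like $D$, is forward invariant in $N$, and both are closed. Next, observe that
\begin{equation}
\text{a path in $N$ that starts in $X_j$ and ends outside $D$ lies in $X_j\setminus D$.}
\tag{$*$}
\end{equation}
Indeed, it never meets the forward invariant set $D$, and so it cannot leave $X_j$.

A solution in $Q\setminus D$ visits one of the finitely many sets $X_j$ at arbitrarily early times, so by $(*)$ it lies in that $X_j\setminus D$. Hence $\inv(Q\setminus D)=T$. In particular, $T$ is invariant and $F(T)\subseteq N$.

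A path in $N$ from $\sigma\in T$ to $\tau\in T$ lies in $Q\setminus D$, again by $(*)$. Precede it by the past of an essential solution in $T$ through $\sigma$, and follow it by the future of one through $\tau$. The resulting solution in $Q\setminus D$ is essential, because each of its tails contains a tail of an essential solution. So the path lies in $T$.
\end{proof}

For multivector fields $\cV_1$ and $\cV_2$, let $\cV_1\,\overline\cap\,\cV_2$ consist of the nonempty sets $V_1\cap V_2$ with $V_i\in\cV_i$. These sets are convex and partition $K$, so they form a multivector field.

\begin{theorem}[{\cite[Theorems 9 and 10]{DMS20}}]
\label{thm:intersect}
For $i=1,2$, let $(P_i,E_i)$ be an index pair in $N$ under $\cV_i$. Put $P:=P_1\cap P_2$ and $E:=E_1\cap E_2$. Under $\cW:=\cV_1\,\overline\cap\,\cV_2$, the set $N$ isolates $\inv(P\setminus E)$, and $(P,E)$ is an index pair for it in $N$.
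\end{theorem}

\begin{proof}
Since $F_\cW(\sigma)\subseteq F_{\cV_i}(\sigma)$, the sets $P_i,E_i$, and hence $P,E$, are forward invariant in $N$ under $\cW$. Each $\sigma\in P\setminus E$ lies in some $P_i\setminus E_i$, so $F_\cW(\sigma)$ lies in $N$ and therefore in $P$. Apply Proposition~\ref{prop:exit} with $k=1$, $X_1=P$, and $D=E$.
\end{proof}

To produce index pairs in $N$, we take $D$ to be a push forward. The sets $P_j$ and $E_j$ below need not be closed.

\begin{proposition}
\label{prop:push}
Let $N$ isolate $S$, and let $k\ge1$. For $1\le j\le k$, let $E_j\subseteq P_j\subseteq N$ satisfy
\[
F(P_j\setminus E_j)\subseteq P_j,\qquad \inv(P_j\setminus E_j)=S,\qquad E_j\subseteq\pf_N(S).
\]
Put $P:=\bigcup_j P_j$ and $D:=\pf_N(\bigcup_j E_j)$. Then $\pf_N(P)=P\cup D$, and $(\pf_N(P),D)$ is a strong index pair for $S$ in $N$.
\end{proposition}

\begin{proof}
Every simplex of $D$ ends a path in $N$ that starts in $S$ and passes through some $E_j$. Since $E_j$ misses $S$, isolation gives $D\cap S=\emptyset$. Thus $S\subseteq P_j\setminus D\subseteq P_j\setminus E_j$, and $\inv(P_j\setminus D)=S$ by \eqref{eq:between}. Proposition~\ref{prop:exit} with $X_j=P_j$ shows that $(P\cup D,D)$ is an index pair for $S$ in $N$. It is strong because $D\subseteq\pf_N(S)$. Finally, $P\cup D$ is forward invariant and lies between $P$ and $\pf_N(P)$, so it equals $\pf_N(P)$.
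\end{proof}

\begin{theorem}[{\cite[Theorems 15 and 21]{DMS20}}]
\label{thm:exist}
If $N$ isolates $S$, then
\[
(Q,D):=\bigl(\pf_N(\cl(S)),\,\pf_N(\mo(S))\bigr)
\]
is a strong index pair for $S$ in $N$. Moreover, $F(S)=\cl(S)$ and $Q\setminus D=S$.
\end{theorem}

\begin{proof}
If $\sigma\in S$ and $\tau\in[\sigma]$, then $\sigma,\tau,\sigma$ is a path in $N$, so $\tau\in S$. Hence $\cl(S)=F(S)\subseteq\pf_N(S)$, and Proposition~\ref{prop:push} applies with $k=1$ and $(P_1,E_1)=(\cl(S),\mo(S))$. It also gives $S\subseteq Q\setminus D=\cl(S)\setminus D\subseteq S$.
\end{proof}

Now let $N$ isolate $S_i$ under $\cV_i$ for $1\le i\le n$. Theorem~\ref{thm:exist} supplies index pairs $(P_i,E_i)$ for $S_i$ in $N$. For these or any other such pairs, Theorem~\ref{thm:intersect} shows that every term of the zigzag module
\[
H(P_1,E_1)\leftarrow H(P_1\cap P_2,E_1\cap E_2)\rightarrow H(P_2,E_2)\leftarrow\cdots\rightarrow H(P_n,E_n)
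\]
is the Conley index of an invariant set isolated by $N$.

\section{Persistence in Changing Neighborhoods}
\label{sec:changing}

When the neighborhood moves, an invariant set receives one index pair in the old neighborhood and another in the new one. Merging them is the case $k=2$ of Proposition~\ref{prop:push}.

\begin{theorem}[{\cite[Theorem 20]{DMS20}}]
\label{thm:union}
Let $(P,E)$ and $(P',E')$ be strong index pairs for $S$ in $N$ and $N'$ respectively, under the same field. If $M:=N\cup N'$ isolates $S$, then
\[
\bigl(\pf_M(P\cup P'),\,\pf_M(E\cup E')\bigr)
\]
is a strong index pair for $S$ in $M$.
\end{theorem}

\begin{proof}
We have $E\subseteq\pf_P(S)\subseteq\pf_M(S)$, and likewise for $E'$. Apply Proposition~\ref{prop:push} to the two pairs in $M$.
\end{proof}

The same proof merges any finite nonempty family of strong index pairs for $S$ contained in a set that isolates $S$. We can now assemble the full filtration. Operations on pairs are taken componentwise.

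\begin{corollary}
\label{cor:zigzag}
Let $n\ge2$. For $1\le i<n$, let $N_i$ isolate $S_i$ under $\cV_i$ and $S_{i+1}$ under $\cV_{i+1}$. Let $A_i$ and $B_{i+1}$ be strong index pairs in $N_i$ for $S_i$ and $S_{i+1}$ respectively. For $1<i<n$, suppose that $N_{i-1}\cup N_i$ isolates $S_i$ under $\cV_i$, and put $C_i:=\pf_{N_{i-1}\cup N_i}(B_i\cup A_i)$, computed under $\cV_i$. Put $C_1:=A_1$ and $C_n:=B_n$. Then each $C_i$ is an index pair for $S_i$, and every term of
\[
C_1\supseteq A_1\cap B_2\subseteq C_2\supseteq A_2\cap B_3\subseteq\cdots\supseteq A_{n-1}\cap B_n\subseteq C_n
\]
is an index pair for an isolated invariant set. The field for $A_i\cap B_{i+1}$ is $\cV_i\,\overline\cap\,\cV_{i+1}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:intersect} to the intersections and Theorem~\ref{thm:union} to $C_2,\dots,C_{n-1}$.
\end{proof}

The pairs $A_i$ and $B_{i+1}$ exist by Theorem~\ref{thm:exist}. By Theorem~\ref{thm:nested} in the appendix, the inclusions $B_i\subseteq C_i\supseteq A_i$ induce isomorphisms in homology. Passing to the pairs $C_i$ therefore preserves each module $H(A_i)\leftarrow H(A_i\cap B_{i+1})\rightarrow H(B_{i+1})$ up to isomorphism.

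\section{Conclusion}

The three constructions behind Conley index persistence are instances of Proposition~\ref{prop:exit}. The argument also locates the only obstruction to merging. For arbitrary index pairs $(P_j,E_j)$ for $S$ contained in a closed set $N$, the push forward of their union is an index pair for $S$ in $N$ if and only if $\pf_N(\bigcup_jE_j)$ misses $S$. Necessity is immediate, and sufficiency is the proof of Proposition~\ref{prop:push} from its third sentence on, omitting the claim that the pair is strong. We have not revisited the algorithms of \cite{DMS20} for reducing noise and choosing neighborhoods. Since this criterion is a single reachability test, it may give such algorithms more freedom.

\appendix

\section{Independence of the index pair}
\label{app}

For completeness we prove the two homological facts quoted above. Both are known. Independence of the index pair, and the use of acyclic differences to prove it, come from \cite{LKMW,Mr17}. For nested pairs see \cite{DLMS}. No proof in Sections~\ref{sec:fixed} and~\ref{sec:changing} depends on this appendix.

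We use the exact sequence of a triple \cite[Section 2.1]{hatcher}. We also use that the relative chain complex of closed sets $B\subseteq A$ depends only on $A\setminus B$: these simplices form its basis, and its boundary map discards all other faces.

\begin{proposition}
\label{prop:acyclic}
Let $B\subseteq A$ be closed. If $A\setminus B$ is a union of multivectors and contains no essential solution, then $H(A,B)=0$.
\end{proposition}

\begin{proof}
We induct on $|A\setminus B|$, the case $A=B$ being trivial. Some multivector $V\subseteq A\setminus B$ has $\mo(V)\subseteq B$. Otherwise, from every simplex of $A\setminus B$, a path in $A\setminus B$ would lead to a different multivector. Iterating would give a periodic solution meeting at least two multivectors, and such a solution is essential. The multivector $V$ is regular, since a constant solution in it is not essential. So $B\cup V$ is closed and $H(B\cup V,B)\cong H(\cl(V),\mo(V))=0$. By induction $H(A,B\cup V)=0$, and the exact sequence of $(A,B\cup V,B)$ gives the claim.
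\end{proof}

\begin{theorem}
\label{thm:nested}
An inclusion $(P,E)\subseteq(Q,D)$ of index pairs for $S$ under the same field induces an isomorphism in homology. Every index pair $(P,E)$ for $S$ satisfies $H(P,E)\cong H(\cl(S),\mo(S))$.
\end{theorem}

\begin{proof}
If $\sigma\in P\setminus E$ and $\tau\in[\sigma]$, then $\tau\in P$, and $\tau\in E$ would force $\sigma\in F(E)\cap P\subseteq E$. So $P\setminus E$ is a union of multivectors, as is $Q\setminus D$. The same holds for their two differences,
\[
(P\setminus E)\setminus(Q\setminus D)=(P\cap D)\setminus E,\qquad
(Q\setminus D)\setminus(P\setminus E)=Q\setminus(P\cup D).
\]
An essential solution in either difference would lie in $S$, which both differences miss. Proposition~\ref{prop:acyclic} gives $H(P\cap D,E)=H(Q,P\cup D)=0$. By the exact sequences of the corresponding triples, the outer maps in
\[
H(P,E)\to H(P,P\cap D)\to H(P\cup D,D)\to H(Q,D)
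\]
are isomorphisms. The middle map is an isomorphism already on chains. This proves the first claim.

For the second, let $(P,E)$ be any index pair for $S$. Proposition~\ref{prop:exit} with $N=X_1=P$ and exit set $E$ shows that $P$ isolates $S$. By Theorem~\ref{thm:exist}, $F(S)=\cl(S)$ and the set $G:=E\cup\pf_P(\mo(S))$ misses $S$. Since $G$ is forward invariant in $P$, Proposition~\ref{prop:exit} and \eqref{eq:between} make $(P,G)$ an index pair for $S$. The set $\cl(S)\subseteq P$ also isolates $S$, and Theorem~\ref{thm:exist} with $N=\cl(S)$ shows that $(\cl(S),\mo(S))$ is an index pair. Apply the first claim to
\[
(P,E)\subseteq(P,G)\supseteq(\cl(S),\mo(S)).\qedhere
\]
\end{proof}

\end{document}
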